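# Necessary and sufficient conditions for the multiplier block bootstrap of cluster functionals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drees (2015) proved that the multiplier block bootstrap for empirical processes of cluster functionals is consistent under entropy, Lindeberg and covariance conditions. We replace these sufficient conditions by an exact criterion: with bounded multipliers, the bootstrap is consistent if and only if the sum of independent copies of the blocks satisfies the uniform central limit theorem. If neighbouring blocks share multipliers in a suitable way, consistency is equivalent to the central limit theorem for the original process. This holds for every absolutely regular series, with no mixing rate. We also determine exactly which multipliers are always valid. They are all those of finite variance under bracketing entropy, the sub-Gaussian ones under random entropy, and the bounded ones in general.

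## 1. Setting and previous results

Let $(X_{n,i})_{i\le n}$ be a row-wise stationary array in $\mathbb R^d$. We usually suppress the index $n$. Put $v=P(X_{n,1}\ne0)$ and $a=\sqrt{nv}$. Let $\beta_n(\ell)$ be the maximum over $k$ of the $\beta$-mixing coefficient between $(X_{n,i})_{i\le k}$ and $(X_{n,i})_{i>k+\ell}$. Cut the row into $m=\lfloor n/r\rfloor$ blocks $Y_1,\dots,Y_m$ of length $r$.

A *cluster functional* is a Borel function of vectors of arbitrary length that vanishes on zero vectors and is unchanged when zeros are added at either end. Let $\mathcal F$ be a class of cluster functionals with finite envelope, and let $\|\cdot\|$ be the norm of $\ell^\infty(\mathcal F)$. Put
$$T_n(f)=a^{-1}\sum_{j\le m}f(Y_j),\qquad Z_n=T_n-ET_n .$$
Whenever $Z_n$ appears, $ET_n\in\ell^\infty(\mathcal F)$ is understood. A tilde, as in $\tilde Z_n$, means that the blocks have been replaced by independent copies. We write $\Rightarrow$ for weak convergence to a tight Borel limit, in the sense of [VW].

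*Multipliers* are i.i.d. variables $\xi_j$ with mean 0 and variance 1, independent of the data. The bootstrap process is
$$Z_n^*=\sum_{j\le M}\xi_j(V_j-\bar V),\qquad \bar V=M^{-1}\sum_{j\le M}V_j. \tag{1}$$
*Drees's bootstrap* is the case $M=m$, $V_j(f)=f(Y_j)/a$. We call the bootstrap *consistent for $Z$* if
$$\sup_{h\in BL_1}|E_\xi h(Z_n^*)-Eh(Z)|\to0\ \text{ in outer probability},\qquad\text{and}\qquad Z_n^*\Rightarrow Z .$$
Here $BL_1$ is the set of 1-Lipschitz functions bounded by 1. These are the two convergence statements of [D, Corollary 2.7]. The second follows from the first when the variables $h(Z_n^*)$ are measurable.

We recall the conditions of [DR, D], with $V_j(f)=f(Y_j)/a$. They are required for all $\varepsilon>0$ and all $\delta_n\downarrow0$.

* **(B)** $rv\to0$, $nv\to\infty$, and $m\beta_n(\ell)\to0$ for some $\ell\to\infty$ with $\ell=o(r)$.
* **(C)** Each sum $\tilde Z_n(f)$ satisfies Lindeberg's condition. The covariances of $\tilde Z_n$ and the finite-dimensional laws of $Z_n$ converge to those of a centred Gaussian process $Z$. Under (B), this follows from (C1)–(C3) of [DR].
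* **(D2)** $mE^*[\|V_1\|1\{\|V_1\|>\varepsilon\}]\to0$.
* **(D2′)** $mE^*[\|V_1\|^21\{\|V_1\|>\varepsilon\}]\to0$.
* **(D3)** For some totally bounded semimetric $\rho$, $\sup_{\rho(f,g)<\delta_n}mE(V_1(f)-V_1(g))^2\to0$.
* **(D4)** $\int_0^{\delta_n}\sqrt{\log N_{[\,]}(t)}\,dt\to0$. Here $N_{[\,]}(t)$ is the least size of a partition of $\mathcal F$ whose cells $\mathcal G$ satisfy $mE^*\sup_{f,g\in\mathcal G}(V_1(f)-V_1(g))^2\le t^2$.
* **(D5)** The maps $\sup_{\rho(f,g)<\delta}\sum_{j\le m/2}e_j\big(\zeta_j(\tilde V_j(f)-\tilde V_j(g))\big)^k$ are measurable for $\delta>0$, $k\in\{1,2\}$ and $e_j\in\{-1,0,1\}$, both for $\zeta_j=1$ and for $\zeta_j=\xi_j$. This combines (D5) and (D5′) of [D].
* **(D6)** $\int_0^{\delta_n}\sqrt{\log N(t,\mathcal F,d_n)}\,dt\to0$ in outer probability. Here $N$ is the covering number and $d_n(f,g)^2=\sum_{j\le m}(\tilde V_j(f)-\tilde V_j(g))^2$.

**Drees's theorem** [D, Section 2]. *Assume (B), (C), (D3), and either (D2), (D4) or (D2′), (D5), (D6). Then the bootstrap is consistent for bounded multipliers.*

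For unbounded multipliers, [D] assumes (D2′) and $mE^*\|V_1\|^2=O(1)$, and replaces (D6) by a stronger uniform entropy condition.

To my knowledge this is still the best general bootstrap theorem for these processes. Later work treats particular estimators [DDSW, DK, JK] or extends the central limit theorem to sliding blocks [DN]. Recent multiplier theorems for other dependent processes also use entropy conditions [PN, HR].

Equivalences are known for independent data. For a fixed i.i.d. law there is the theorem of Giné and Zinn [GZ]. Its multiplier version allows every $\xi$ with $\int_0^\infty P(|\xi|>t)^{1/2}dt<\infty$ [VW, Theorem 2.9.6]. Mammen [Ma] treats real-valued statistics of independent triangular arrays. For block bootstraps of a fixed dependent sequence, see Radulović [Ra] and Peligrad [Pe]. Peligrad shows that the bootstrap can converge when the original mean does not.

## 2. New results

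### An exact criterion

The first theorem does not use the cluster structure. For each $n$, let $U_1,\dots,U_M$ be identically distributed random vectors. Let $V_j=\psi_n(U_j)$, where $\psi_n$ takes values in $\ell^\infty(\mathcal F)$ and has Borel coordinates. Let $\beta$ be the maximum over $j$ of the $\beta$-mixing coefficient between $(U_i)_{i<j}$ and $(U_i)_{i>j}$. Put $S=\sum_j V_j$ and $\tilde S=\sum_j\tilde V_j$, where $\tilde V_j=\psi_n(\tilde U_j)$ and the $\tilde U_j$ are independent copies of $U_1$.

**Theorem 1.** *Suppose $M\to\infty$ and $M\beta\to0$. For a tight random element $Z$ of $\ell^\infty(\mathcal F)$, the following are equivalent.*

*(i) $Z$ is centred Gaussian, and $\tilde S-b_n\Rightarrow Z$ for some nonrandom $b_n\in\ell^\infty(\mathcal F)$.*

*(ii) The bootstrap (1) is consistent for $Z$ for every bounded multiplier law.*

*(iii) The bootstrap (1) is consistent for $Z$ for some multiplier law.*

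*In that case $S-b_n$ is asymptotically tight.*

No entropy, moment or covariance condition is assumed, and suprema need not be measurable. For Drees's bootstrap, take $U_j=Y_j$. Then $M\beta\le m\beta_n(r)$, so (B) implies the hypothesis. The $U_j$ may also overlap, which covers sliding blocks.

**Corollary 2.** *Assume (B) and (C), and let the multipliers be bounded. Then $\tilde Z_n$ is asymptotically tight if and only if both $Z_n\Rightarrow Z$ and Drees's bootstrap is consistent for $Z$.*

### Equivalence with the central limit theorem for the data

Choose $M\le m$ and put $K=\lfloor m/M\rfloor$. The *grouped bootstrap* is (1) with
$$V_j(f)=a^{-1}\sum_{(j-1)K<i\le jK}f(Y_i).$$
The statistic $T_n$ is unchanged, and $M=m$ gives Drees's bootstrap.

Say that $\mathcal F$ has *bounded differences* if replacing one entry of $y$ by 0 changes $f(y)$ by at most a constant $C$, uniformly in $f$ and $y$. Uniformly bounded classes have this property, as do the counting functionals that define extremograms.

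**Theorem 3.** *Let $M\to\infty$, $\ell\le Kr$ and $M\beta_n(\ell)\to0$. Put $G=M\ell+(m-KM)r$, and assume either*

*(E1) $Gv\to0$, or*

*(E2) $Gv=o(a)$ and $\mathcal F$ has bounded differences.*

*Let $Z$ be tight and centred Gaussian, and let the multipliers be bounded. Then the grouped bootstrap is consistent for $Z$ if and only if $T_n-b_n\Rightarrow Z$ for some nonrandom $b_n$. In particular, $Z_n\Rightarrow Z$ alone implies consistency.*

**Corollary 4.** *Let $X_{n,i}$ be a Borel function, depending on $n$, of $(X_i,\dots,X_{i+h})$, where $h$ is fixed and $(X_i)$ is any stationary absolutely regular series. Suppose $rv\to0$ and $nv\to\infty$. Then*
$$\epsilon_n:=rv+\min_{\ell\ge1}\big(\ell v+\beta_n(\ell)\big)\to0 .$$
*For every $M\to\infty$ with $M\epsilon_n\to0$, the equivalence in Theorem 3 holds for every class $\mathcal F$.*

For example, if the mixing coefficients are $O(\ell^{-\kappa})$, it suffices that $M\to\infty$, $Mrv\to0$ and $Mv^{\kappa/(1+\kappa)}\to0$. Proposition 6 in Section 7 shows that the rates in (E1) and (E2) are sharp.

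### The admissible multipliers

Call $\xi$ *sub-Gaussian* if $Ee^{t\xi}\le e^{Ct^2}$ for some $C$ and all $t$.

**Theorem 5.** *Assume (B) and (C), and consider Drees's bootstrap.*

*(a) Under (D2), (D3), (D4), it is consistent for every multiplier law.*

*(b) Under (D2′), (D3), (D5), (D6), it is consistent for every sub-Gaussian law. For every other law it fails in some example satisfying these conditions.*

*(c) If $\tilde Z_n$ is asymptotically tight, it is consistent for every bounded law. For every unbounded law it fails in some example satisfying this condition.*

*The examples use exceedances of an i.i.d. regularly varying sequence and a countable class of indicators.*

Under the hypotheses of (a) or (b), Drees's theorem covers only bounded multipliers. Part (c) shows that even Gaussian multipliers can fail, in contrast to the case of a fixed i.i.d. law.

## 3. Tools

For each $n$, all random vectors are coordinates of a Euclidean space with its Borel $\sigma$-field. The outer probability of an event then depends only on the joint law of the vectors that define it. Indeed, let $\pi$ be a Borel map and let $B\supset\pi^{-1}(A)$ be Borel. The complement of the analytic set $\pi(B^c)$ is universally measurable, contains $A$, and has its preimage inside $B$.

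**Decoupling.** Let $J$ be a set of indices of equal parity. Splitting off one vector at a time shows that the laws of $(U_j)_{j\in J}$ and $(\tilde U_j)_{j\in J}$ are within $M\beta$ in total variation. This standard device is also used in [DR]. So the outer probability of an event defined by these vectors and by independent weights changes by at most $M\beta$ when tildes are added.

**Fubini.** Let $U,U'$ be independent, with $P^*((U,U')\in A)\le\eta$. Taking a Borel hull of $A$ shows that $u'\mapsto P^*((U,u')\in A)$ is dominated by a Borel function with mean at most $\eta$. So every Borel set $\Gamma$ with $P(U'\in\Gamma)>0$ contains a point $u'$ with
$$P^*((U,u')\in A)\le\eta/P(U'\in\Gamma).$$

**Tightness.** Put $\|x\|_\delta=\sup_{\rho(f,g)<\delta}|x(f)-x(g)|$. A sequence of processes $H_n$ is asymptotically tight if and only if its coordinates are tight and, for some totally bounded $\rho$, $\|H_n\|_{\delta_n}\to0$ in outer probability for all $\delta_n\downarrow0$. Weak convergence is equivalent to asymptotic tightness together with finite-dimensional convergence. The limit then has uniformly $\rho$-continuous paths [VW, 1.5.4, 1.5.7, 1.5.8].

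Below, $\|\cdot\|_\circ$ denotes either $\|\cdot\|$ or some $\|\cdot\|_\delta$.

**Maximal inequalities.** For partial sums $S_k$ of independent processes, Ottaviani's inequality states
$$P^*\Big(\max_{k\le M}\|S_k\|_\circ>s+t\Big)\le\frac{P^*(\|S_M\|_\circ>t)}{1-\max_kP^*(\|S_M-S_k\|_\circ>s)} .$$
For symmetric summands, Lévy's inequality states $P^*(\max_k\|S_k\|_\circ>t)\le2P^*(\|S_M\|_\circ>t)$ [VW, A.1.1, A.1.2].

The next lemma is a form of an inequality of Montgomery-Smith [MS]. We adapt his argument to outer probabilities.

**Lemma A.** *Let $\tilde W_j=\tilde V_j-b$ with $b\in\ell^\infty(\mathcal F)$. Suppose $P^*(\|\sum_{j\le M}\tilde W_j\|_\circ>t)\le\eta<1/3$. If $c$ is a random vector in $[-1,1]^M$ independent of the $\tilde U_j$, then*
$$P^*\Big(\Big\|\sum_jc_j\tilde W_j\Big\|_\circ>33t\Big)\le2\eta .$$

*Proof.* Let $S_k$ be the partial sums. By Fubini there are nonrandom $x_k\in\ell^\infty(\mathcal F)$, with $x_0=x_M=0$, such that $P^*(\|S_k-x_k\|_\circ>t)\le\eta$.

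Let $j+k\le M$. Since $3\eta<1$, there is a sample point at which $S_j$, $S_{j+k}-S_j$ and $S_{j+k}$ are within $t$ of $x_j$, $x_k$ and $x_{j+k}$ respectively. Hence $\|x_{j+k}-x_j-x_k\|_\circ\le3t$.

Put $D=\max_k\|x_k\|_\circ$. As $\|x_k+x_{M-k}\|_\circ\le3t$, some $k\le M/2$ has $\|x_k\|_\circ\ge D-3t$. Then
$$2(D-3t)\le\|x_{2k}\|_\circ+3t\le D+3t,$$
so $D\le9t$. Thus $P^*(\|S_k\|_\circ>10t)\le\eta$ for all $k$. Ottaviani's inequality gives $P^*(\max_k\|S_k\|_\circ>11t)\le2\eta$.

Let $\pi$ be the permutation that sorts $c$, and let $S_k^\pi$ be the partial sums in that order. Summation by parts gives $\|\sum c_j\tilde W_j\|_\circ\le3\max_k\|S_k^\pi\|_\circ$. Since $\pi$ takes finitely many values and is independent of the $\tilde U_j$, the claim follows. ∎

**Lemma B.** *Let $c_{nj}$, $j\le M$, be real constants.*

*(a) If $\max_j|c_{nj}|\to0$ and $\sum_jc_{nj}^2\to\sigma^2$, then $\sum_j\xi_jc_{nj}\Rightarrow N(0,\sigma^2)$.*

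*(b) If $\sum_j\xi_jc_{nj}\Rightarrow\zeta$, then $\sum_jc_{nj}^2\to E\zeta^2<\infty$.*

*Proof.* Part (a) is Lindeberg's theorem.

For (b), split $\xi_j$ into a bounded centred part and a centred part of arbitrarily small variance. Over all $c$ with $\sum c_j^2\le1$, the weighted sums of the bounded parts have bounded fourth moments. Hence the variables $(\sum\xi_jc_j)^2$ are uniformly integrable.

If $\sum_jc_{nj}^2\to\infty$ along a subsequence, the sums normalised to variance 1 would tend to 0 in probability. This contradicts uniform integrability. So $\sum_jc_{nj}^2$ is bounded, and uniform integrability gives convergence of second moments. ∎

By passing to almost surely convergent subsequences, Lemma B also applies in probability to conditional laws, when the coefficients depend on the data.

In what follows, $L$ denotes a finite linear combination of coordinate maps on $\ell^\infty(\mathcal F)$.

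**Lemma C.** *Assume the hypothesis and statement (i) of Theorem 1. For any multiplier law, the bootstrap is consistent for $Z$ as soon as $Z_n^*$ is asymptotically tight.*

*Proof.* Put $w_j=L(V_j-b_n/M)$ and $\sigma^2=EL(Z)^2$, so that $\sum\tilde w_j\Rightarrow N(0,\sigma^2)$. The characteristic function $\varphi_n$ of $w_1$ satisfies $\varphi_n(t)^M\to e^{-\sigma^2t^2/2}$ locally uniformly. Taking continuous logarithms gives $\varphi_n\to1$, so the array is infinitesimal.

Put $w'=w_11\{|w_1|\le1\}$. The normal convergence criterion [Ka, Theorem 5.15] gives
$$MP(|w_1|>\varepsilon)\to0\ \text{ for all }\varepsilon>0,\qquad MEw'\to0,\qquad MEw'^2\to\sigma^2 .$$
Hence $MEw'^4\to0$. Decouple each parity class and apply Chebyshev's inequality. This gives $\max_j|w_j|\to0$ and $\sum w_j^2\to\sigma^2$ in probability, and $\sum w_j=O_P(1)$.

The coefficients $w_j-\bar w$ therefore satisfy Lemma B(a) in probability, for every $L$. By polarisation and the multivariate Lindeberg theorem, the conditional finite-dimensional laws of $Z_n^*$ converge in probability to those of $Z$. With tightness, this gives $Z_n^*\Rightarrow Z$.

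The rest is the usual net argument, as in [D, Theorem 2.3]. Let $\Pi$ map each $f$ to a point of a finite net at $\rho$-distance less than $\delta$. For $h\in BL_1$,
$$|E_\xi h(Z_n^*)-Eh(Z)|\le E_\xi(\|Z_n^*\|_\delta\wedge2)+|E_\xi h(Z_n^*\circ\Pi)-Eh(Z\circ\Pi)|+E(\|Z\|_\delta\wedge2).$$
The middle term tends to 0 in probability, uniformly in $h$. The outer expectations of the other two terms vanish as $n\to\infty$ and then $\delta\downarrow0$. ∎

## 4. Proofs of Theorem 1 and Corollary 2

### (i) implies (ii)

Put $W_j=V_j-b_n/M$, and suppose $\eta=P^*(\|\tilde S-b_n\|_\circ>t)<1/3$. Let $c\in[-1,1]^M$ be independent of the data. Split $\sum c_jW_j$ by parity, decouple each part, and apply Lemma A with the weights of the other parity set to 0. This gives
$$P^*\Big(\Big\|\sum_jc_jW_j\Big\|_\circ>66t\Big)\le4\eta+2M\beta .$$
So $\sum c_jW_j$ is asymptotically tight for all uniformly bounded weights that are independent of the data.

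The weights $c_j=1$ give the tightness of $S-b_n$. The weights $c_j=\xi_j-\bar\xi$ give the tightness of $Z_n^*$, and Lemma C yields (ii).

Clearly (ii) implies (iii).

### (iii) implies (i)

**Step 1: one-dimensional limits.** Fix $L$. We show that $L(Z)$ is centred normal and that $L(\tilde S)$, minus suitable constants, converges to it in law.

Let $y_j$ be $L(V_j)$ minus a median of $L(V_1)$. Since $L(Z_n^*)=\sum\xi_j(y_j-\bar y)$, Lemma B(b) gives
$$R:=\sum_j(y_j-\bar y)^2\to\sigma^2:=EL(Z)^2<\infty\quad\text{in probability.}$$

*Truncation.* By decoupling and the law of large numbers, with probability tending to 1 at least $M/3$ of the $y_j$ are $\ge0$ and at least $M/3$ are $\le0$. On this event $M\bar y^2\le3R$, so $\sum y_j^2\le4R$. With $B^2=4\sigma^2+1$ we obtain
$$P\Big(\sum_jy_j^2\le B^2\Big)\to1. \tag{2}$$

Put $y_j'=y_j1\{|y_j|\le B\}$. Applying (2) to the decoupled even terms gives $MP(|y_1|>B)\to0$. It also gives $MEy_1'^2=O(1)$. Otherwise the decoupled even sum of the $y_j'^2$, whose variance is at most $B^2$ times its mean, would diverge in probability along a subsequence.

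Put $w_j=y_j'-Ey_j'$. Then $|w_j|\le2B$ and $MEw_1^2=O(1)$. By decoupling, $\sum w_j=O_P(1)$. Hence
$$Q:=\sum_jw_j^2=R+o_P(1)\to\sigma^2\quad\text{in probability.} \tag{3}$$

*Lindeberg's condition.* Fix $\varepsilon>0$. Put $A_j=\{|w_j|>\varepsilon\}$ and $p=P(A_1)$, so that $Mp=O(1)$. Let $Q_j=\sum_{i:|i-j|\ge2}w_i^2$. For even $j$ define
$$H_j=\{Q_j>\sigma^2-\varepsilon^2/2\}\cap\bigcap_{i<j,\ i\text{ even}}A_i^c .$$
We have $E(Q-Q_j)\le3Ew_1^2\to0$. Thus (3) and decoupling give, uniformly in $j$ and for large $n$,
$$P(H_j)\ge(1-p)^M-o(1)\ge c$$
for some constant $c>0$.

The event $H_j$ depends only on $(U_i)_{i\le j-2}$ and $(U_i)_{i\ge j+2}$. The joint law of these two vectors and $U_j$ is within $2\beta$ of the product of the three laws. The joint law of the two vectors alone is within $\beta$ of the product of their laws. Therefore $P(A_j\cap H_j)\ge cp-3\beta$.

The events $A_j\cap H_j$, for even $j$, are disjoint, and each implies $Q>\sigma^2+\varepsilon^2/2$. So
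$$\lfloor M/2\rfloor(cp-3\beta)\le P(Q>\sigma^2+\varepsilon^2/2)\to0 .$$
Hence $MP(|w_1|>\varepsilon)\to0$ for every $\varepsilon>0$, and consequently $MEw_1^4\to0$.

*Conclusion.* Decoupling and Chebyshev's inequality give $Q-MEw_1^2\to0$ in probability. By (3), $MEw_1^2\to\sigma^2$. Lindeberg's theorem now gives $\sum\tilde w_j\Rightarrow N(0,\sigma^2)$. Since $MP(|y_1|>B)\to0$, the variable $L(\tilde S)$ minus a suitable constant has the same limit.

Also $\max_j|y_j-\bar y|\to0$ in probability. By Lemma B(a), $L(Z)\sim N(0,\sigma^2)$. As $L$ was arbitrary, $Z$ is centred Gaussian.

**Step 2: concentration of $\tilde S$.** We claim that there is an integer $k$, depending only on the multiplier law, with the following property. For all large $n$, every $t>0$ and every seminorm $\|\cdot\|_\circ$, there is a nonrandom $x\in\ell^\infty(\mathcal F)$ with
$$P^*(\|\tilde S-x\|_\circ>4k^2t)\le k(8\eta+4M\beta),\qquad\eta:=P^*(\|Z_n^*\|_\circ>t). \tag{4}$$

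Interchange $\xi_{4i}$ and $\xi_{4i-2}$ for every $i\le M/4$. This preserves the law of the multipliers. The difference between $Z_n^*$ and the resulting bootstrap process is
$$\sum_{i\le M/4}\zeta_i(V_{4i}-V_{4i-2}),\qquad\zeta_i=\xi_{4i}-\xi_{4i-2}.$$
The mean $\bar V$ has cancelled, and only even indices remain. With $D_i=\tilde V_{4i}-\tilde V_{4i-2}$, decoupling gives
$$P^*\Big(\Big\|\sum_i\zeta_iD_i\Big\|_\circ>2t\Big)\le2\eta+M\beta .$$

Choose $k$ with $P(|\zeta_1|\ge1/k)>4/k$. This is possible because $\xi_1$ is not constant. For large $n$, with probability at least $1/2$, at least $\lceil M/k\rceil$ of the $|\zeta_i|$ are $\ge1/k$. By Fubini there is a fixed vector $z$ with this property such that
$$P^*\Big(\Big\|\sum_iz_iD_i\Big\|_\circ>2t\Big)\le4\eta+2M\beta .$$

The $D_i$ are i.i.d. and symmetric, so we may assume $z_1\ge z_2\ge\dots\ge0$. For $h\le\lceil M/k\rceil$, the numbers $1/z_1,\dots,1/z_h$ are nondecreasing and lie in $(0,k]$. Summation by parts gives
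$$\Big\|\sum_{i\le h}D_i\Big\|_\circ\le2k\max_{j\le h}\Big\|\sum_{i\le j}z_iD_i\Big\|_\circ .$$
By Lévy's inequality, $P^*(\|\sum_{i\le h}D_i\|_\circ>4kt)\le8\eta+4M\beta$.

Let $\tilde S'$ be an independent copy of $\tilde S$. Then $\tilde S-\tilde S'$ is a sum of $M$ independent copies of $D_1$. Cut it into at most $k$ sums of at most $\lceil M/k\rceil$ terms, and apply the last bound to each. Fixing the value of $\tilde S'$ by Fubini proves (4).

**Step 3: a common centring.** The point $x$ in (4) depends on $t$ and on the seminorm, so we still need one centring that works for all of them. For a real random variable $X$ with quantile function $q_X$, put
$$\mu(X)=2\int_{1/4}^{3/4}q_X(u)\,du .$$
This functional commutes with translations, is continuous under weak convergence, and vanishes on centred normal laws.

If $P(|X-X'|>\varepsilon)\le\varepsilon\le1/8$, then $q_X(u)\le q_{X'}(u+\varepsilon)+\varepsilon$ for $u\le3/4$. Integrating,
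$$\mu(X)-\mu(X')\le\varepsilon+2\varepsilon\big(q_{X'}(7/8)-q_{X'}(1/4)\big). \tag{5}$$

Define $b_n(f)=\mu(\tilde S(f))$. Since $Z_n^*$ is asymptotically tight, (4) gives a constant $C$ and points $x_n$ with $P^*(\|\tilde S-x_n\|>C)<1/8$ for large $n$. All quantiles of $\tilde S(f)$ at levels in $[1/4,7/8]$ then lie within $C$ of $x_n(f)$. In particular, $b_n\in\ell^\infty(\mathcal F)$.

Let $\rho$ be a totally bounded semimetric for which $Z_n^*$ is asymptotically equicontinuous, and fix $\varepsilon\le1/8$. By (4), there is $\delta>0$ such that, for large $n$, some $x_n'$ satisfies
$$P^*(\|\tilde S-x_n'\|_\delta>\varepsilon)\le\varepsilon .$$
For $\rho(f,g)<\delta$, apply (5) in both directions to $\tilde S(f)-x_n'(f)$ and $\tilde S(g)-x_n'(g)$. This gives $\|b_n-x_n'\|_\delta\le(1+4C)\varepsilon$. Hence
$$P^*\big(\|\tilde S-b_n\|_\delta>(2+4C)\varepsilon\big)\le\varepsilon ,$$
so $\tilde S-b_n$ is asymptotically equicontinuous.

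By Step 1 and the properties of $\mu$, we have $\tilde S(f)-b_n(f)\Rightarrow Z(f)$ for each $f$. Thus $L(\tilde S-b_n)$ is tight, and each of its subsequential limits has mean 0. By Step 1, each such limit is a translate of $L(Z)$, so it equals $L(Z)$ in law. The finite-dimensional laws therefore converge, and $\tilde S-b_n\Rightarrow Z$. ∎

### Proof of Corollary 2

Here $S=T_n$. Suppose $\tilde Z_n$ is asymptotically tight. Then (C) gives $\tilde Z_n\Rightarrow Z$. Theorem 1, with $b_n=ET_n$, gives consistency and the tightness of $Z_n$. By (C) again, $Z_n\Rightarrow Z$.

Conversely, consistency yields $b_n$ such that $\tilde S-b_n$ and $S-b_n$ are asymptotically tight. If also $Z_n\Rightarrow Z$, then
$$\tilde Z_n=(\tilde S-b_n)+Z_n-(S-b_n)$$
is asymptotically tight. ∎

## 5. Proofs of Theorem 3 and Corollary 4

Let $U_j$ consist of the $Kr$ observations in group $j$. Then $M\beta\le M\beta_n(\ell)\to0$, so Theorem 1 applies.

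Let $V_j^0$ be $V_j$ computed after replacing the last $\ell$ observations of the group by 0, and put $S^0=\sum V_j^0$. Exactly $G$ observations are either replaced or belong to the $m-KM$ leftover blocks. Let $\nu$ count the nonzero ones among them, so that $E\nu=Gv$.

Under (E1), with probability tending to 1 we have $\nu=0$ and hence $T_n=S^0$. Under (E2), $\|T_n-S^0\|\le C\nu/a$. In both cases $\|T_n-S^0\|\to0$ in outer probability. The same argument gives $\|\tilde S-\tilde S^0\|\to0$.

The $V_j^0$ depend on stretches of data separated by $\ell$ observations. The joint law of these stretches is within $M\beta_n(\ell)\to0$ of the product law. Thus, for every nonrandom $b_n$,
$$T_n-b_n\Rightarrow Z\iff S^0-b_n\Rightarrow Z\iff\tilde S^0-b_n\Rightarrow Z\iff\tilde S-b_n\Rightarrow Z .$$
Theorem 3 now follows from Theorem 1. ∎

In Corollary 4, $\epsilon_n\to0$ because $v\to0$ and $\sup_n\beta_n(\ell)\to0$ as $\ell\to\infty$. Take the minimising $\ell$. Since $m-KM<M$,
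$$Gv+M\beta_n(\ell)\le M\epsilon_n\to0 .$$
Also $M(\ell+r)=o(1/v)=o(n)$, so $M\le m$ and $\ell\le Kr$ for large $n$. Theorem 3 applies with (E1). ∎

## 6. Proof of the positive statements in Theorem 5

The positive statement in (c) is part of Corollary 2. For (a) and (b) we use two results on centred sums of i.i.d. processes.

* Such a sum is asymptotically tight if its summands satisfy (D2), (D3) and (D4) [VW, Theorem 2.11.9].
* The same holds under (D2′), (D3), (D6) and the measurability in (D5) with $\zeta_j=1$ [VW, Theorem 2.11.1].

Put $m'=\lfloor m/2\rfloor$ and $\tilde W_j=\tilde V_j-EV_1$. In both (a) and (b), these results show that $\sum_{j\le m'}\tilde W_j$ is asymptotically tight. By Lemma A, so is a single summand. Hence $\tilde Z_n$ is asymptotically tight. By (C) and Corollary 2, $\tilde Z_n\Rightarrow Z$ and $Z_n\Rightarrow Z$. By Lemma C, it remains to show that $Z_n^*$ is asymptotically tight.

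**Reduction.** Since $P(Y_1\ne0)\le rv$, we have $(EV_1(f))^2\le rv\,EV_1(f)^2$. So (C) gives $mEV_1(f)^2=O(1)$ for each $f$. By (D3), this bound is uniform in $f$. It follows that
$$\|ET_n\|=O(\sqrt{m\,rv})=o(\sqrt m).$$
As $\bar\xi=O_P(m^{-1/2})$, we get $\|\bar\xi T_n\|\to0$ in outer probability.

Now $Z_n^*=\sum\xi_jV_j-\bar\xi T_n$, and $V_m=0$ with probability tending to 1. By decoupling, it suffices to prove asymptotic tightness of
$$H_n=\sum_{j\le m'}\xi_j\tilde V_j .$$
Its coordinates have mean 0 and bounded variances.

**Part (a).** By (D4), there is $t>0$ for which $N_{[\,]}(t)$ is bounded for large $n$. Choose one function $f_i$ from each cell $\mathcal G_i$ of a corresponding partition. Then
$$\|V_1\|^2\le2\sum_i\Big(V_1(f_i)^2+\sup_{f,g\in\mathcal G_i}(V_1(f)-V_1(g))^2\Big).$$
So the measurable cover $\Phi$ of $\|V_1\|$ satisfies $mE\Phi^2=O(1)$. For $u,\varepsilon>0$,
$$mE\big[|\xi|\Phi1\{|\xi|\Phi>\varepsilon\}\big]\le u\,mE\big[\Phi1\{\Phi>\varepsilon/u\}\big]+\varepsilon^{-1}E\big[\xi^21\{|\xi|>u\}\big]\,mE\Phi^2 .$$
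Let $n\to\infty$ and then $u\to\infty$. This proves (D2) for the summands $\xi_j\tilde V_j$. They inherit (D3) and (D4) because $E\xi^2=1$. Hence $H_n$ is asymptotically tight.

**Part (b).** Fix $\delta_n\downarrow0$. We first show that
$$\theta_n:=\sup_{\rho(f,g)<\delta_n}d_n(f,g)\to0\quad\text{in outer probability.} \tag{6}$$
Define $\theta_n'$ in the same way with $\tilde W_j$ in place of $\tilde V_j$. By (D3), $\theta_n\le\theta_n'+o(1)$.

Theorem 2.11.1 of [VW] gives equicontinuity for the semimetric $\rho$ of (D3). So Lemma A gives $\|\sum e_j\tilde W_j\|_{\delta_n}\to0$ in outer probability, for independent Rademacher signs $e_j$.

On $\{\theta_n'>2t\}$, the Paley–Zygmund inequality shows that this seminorm exceeds $t$ with conditional probability at least $3/16$. By Fubini, $P^*(\theta_n'>2t)\to0$. This proves (6).

Given the blocks, $H_n$ has sub-Gaussian increments with respect to a constant multiple of $d_n$. Dudley's entropy bound [VW, Corollary 2.2.8] gives
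$$E_\xi\|H_n\|_{\delta_n}\le C\int_0^{\theta_n}\sqrt{\log N(t,\mathcal F,d_n)}\,dt .$$
By (6) and (D6), the right side tends to 0 in outer probability. By (D5), $\|H_n\|_{\delta_n}$ is measurable, so it tends to 0 in probability. Hence $H_n$ is asymptotically tight. ∎

## 7. Sharpness

Both constructions use the same data. Let $X_0,X_1,\dots$ be i.i.d. positive integers with $P(X_0\ge k)=1/k$. Choose thresholds $u_n\in[n^{3/4},n^{3/4}+1]$ with pairwise irrational ratios. Put
$$\chi_i=(X_i/u_n)1\{X_i>u_n\},\qquad I_n=\{k/u_n:k\in\mathbb N,\ k>u_n\}.$$
The sets $I_n$ are disjoint, and $P(\chi_0\ne0)\sim n^{-3/4}$. Let $\Omega_n$ be the event that the nonzero values among $\chi_0,\dots,\chi_n$ are distinct. Then
$$P(\Omega_n^c)\le(n+1)^2\sum_{k>u_n}k^{-4}\to0 .$$

All classes below are countable, so the suprema are measurable. The failures we exhibit therefore contradict the conditional as well as the unconditional part of consistency.

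### The negative statements in Theorem 5

Take $X_{n,i}=\chi_i$ and any $r\to\infty$ with $rv\to0$. Then (B) holds, $a\sim n^{1/8}$, and the blocks are independent.

Let $t_n$ be the largest $t$ with $P(|\xi|\ge t)\ge n^{-1/16}$. By Chebyshev's inequality, $t_n\le n^{1/32}$. Put $\omega_n=\sqrt{\log n}$ in case (b) and $\omega_n=1$ in case (c).

In both cases $t_n/\omega_n\to\infty$ along some infinite set $\mathcal N$. In case (c) this holds because $\xi$ is unbounded. In case (b), a bound $t_n\le C\sqrt{\log n}$ for all large $n$ would give $P(|\xi|>C\sqrt{\log n})\le n^{-1/16}$, and $\xi$ would be sub-Gaussian.

Put $q_n=\lfloor a/\sqrt{t_n\omega_n}\rfloor$ for large $n\in\mathcal N$, and $q_n=0$ otherwise. Then
$$q_n\omega_n/a\to0,\qquad\text{while}\qquad q_nt_n/a\to\infty\ \text{ along }\mathcal N. \tag{7}$$

Let $f_0(y)=1\{y\ne0\}$ and $f_A(y)=1\{\max_iy_i\in A\}$. Take
$$\mathcal F=\{f_0\}\cup\{f_A:A\subset I_k,\ |A|\le q_k,\ k\ge1\}.$$
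In row $n$, the functions $f_A$ with $A\subset I_k$ and $k\ne n$ vanish.

*The hypotheses hold.* On $\Omega_n$, each $f_A$ is nonzero on at most $q_n$ blocks. Also $mEf_A(Y_1)\le nq_nu_n^{-2}\le q_n$. Hence $\sup_A|Z_n(f_A)|\le q_n/a\to0$ on $\Omega_n$. Moreover $Z_n(f_0)\Rightarrow N(0,1)$. So $Z_n$ and $\tilde Z_n$ converge to a tight Gaussian limit.

Conditions (C), (D2), (D2′) and (D5) are immediate. Condition (D3) holds with $\rho(f_A,f_{A'})=0$ and $\rho(f_0,f_A)=1$, because $mEV_1(f_A)^2\le q_n/a^2$.

On $\Omega_n$, the covering number $N(t,\mathcal F,d_n)$ is at most 2 for $t>\sqrt{q_n}/a$, and at most $1+(n+1)^{q_n}$ for all $t$. The integral in (D6) is therefore at most
$$\delta_n\sqrt{\log2}+O\big(q_n\sqrt{\log n}/a\big).$$
By (7), condition (D6) holds in case (b).

*The bootstrap fails.* The number of $j$ with $Y_j\ne0$ and $|\xi_j|\ge t_n$ is binomial, with mean at least $(1-o(1))n^{3/16}$. Since $q_n=o(n^{1/8})$, with probability tending to 1 there are $q_n$ such indices whose multipliers have the same sign.

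Let $A$ be the set of maxima of those blocks. On $\Omega_n$,
$$|Z_n^*(f_A)|=a^{-1}\Big|\sum_j(\xi_j-\bar\xi)f_A(Y_j)\Big|\ge q_n(t_n-|\bar\xi|)/a .$$
By (7), $\|Z_n^*\|\to\infty$ in probability along $\mathcal N$. This completes the proof of Theorem 5. ∎

**Remark.** Take the example in (c) for Gaussian multipliers. By parts (a) and (b), it satisfies neither (D4) nor (D6). Yet the bootstrap with any bounded multipliers is consistent for it. So Theorem 1 is strictly more general than Drees's theorem, even for i.i.d. data.

### The rates in Theorem 3

**Proposition 6.** *There are an array with $\beta_n(1)=0$ and $v\sim2n^{-3/4}$, and countable classes $\mathcal F_1$ and $\mathcal F_2$, the latter uniformly bounded, with the following properties. For every $r\to\infty$ with $rv\to0$, both classes satisfy (B), (C) and $Z_n\Rightarrow Z$. For every multiplier law and every $M\to\infty$, consistency of the grouped bootstrap for $Z$ requires $Mv\to0$ for $\mathcal F_1$, and $Mv=o(a)$ for $\mathcal F_2$.*

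When $\ell=1$ and $M$ divides $m$, we have $G=M$, so these requirements are exactly (E1) and (E2).

In particular, consider 1-dependent arrays, bounded classes and bounded multipliers. There, $Z_n\Rightarrow Z$ implies consistency of Drees's bootstrap if $r/\sqrt{nv}\to\infty$ and $r=o(n)$, and the lower bound on $r$ cannot be weakened. Thus $\tilde Z_n$ cannot be replaced by $Z_n$ in Corollary 2.

*Proof.* Take $X_{n,i}=(\chi_{i-1},\chi_i)$. For finite $A\subset I_k$, let $g_A(y)$ be
$$\sum_i\big(1_A(y_{i,2})-1_A(y_{i,1})\big)$$
truncated to $[-1,1]$. Let $g_0(y)$ be the indicator that some $y_{i,2}$ is nonzero. Consider the class
$$\{g_0\}\cup\{\lambda_kg_A:A\subset I_k\text{ finite},\ k\ge1\},$$
with $\lambda_k=k$ for $\mathcal F_1$ and $\lambda_k=1$ for $\mathcal F_2$. The envelopes are finite, because each $y$ meets only finitely many of the sets $I_k$.

On the data the sum telescopes:
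$$g_A(Y_j)=1_A(\chi_{jr})-1_A(\chi_{(j-1)r}).$$
So all $Z_n(\lambda_kg_A)$ vanish on the event $\{\chi_0=\chi_{mr}=0\}$, whose probability tends to 1. The $g_0(Y_j)$ are i.i.d. Bernoulli variables, and $Z_n(g_0)\Rightarrow N(0,1/2)$. Thus (B), (C) and $Z_n\Rightarrow Z$ hold, with $Z=0$ away from $g_0$.

Put $s=Kr$. On $\{\chi_0=\chi_{Ms}=0\}$, for $A\subset I_n$,
$$Z_n^*(\lambda_ng_A)=\frac{\lambda_n}{a}\sum_{j<M}(\xi_j-\xi_{j+1})1_A(\chi_{js}).$$

Choose $c>0$ with $P(\xi_1-\xi_2>c)>0$. Let $\nu$ count the odd $j<M$ with $\chi_{js}\ne0$ and $\xi_j-\xi_{j+1}>c$. This variable is binomial, with mean of exact order $Mv$. Taking $A$ to consist of the corresponding values $\chi_{js}$ shows that, with probability tending to 1,
$$\sup_AZ_n^*(\lambda_ng_A)\ge c\lambda_n\nu/a .$$
Consistency forces the right side to tend to 0 in probability. For $\lambda_n=n$ this requires $P(\nu\ge1)\to0$, that is, $Mv\to0$. For $\lambda_n=1$ it requires $Mv=o(a)$. ∎
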